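# A maximum principle for the Westervelt equation: sharp global existence, the inviscid limit past shocks, and anomalous dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the one-dimensional Westervelt equation factorizes exactly into a 2×2 hyperbolic system with a nonlocal time derivative, and that the Riemann invariants of this system obey a maximum principle. This gives global smooth solutions for large data under an explicit amplitude condition, which involves neither the frequency of the wave nor the diffusivity of sound. The constant in the condition is sharp. As the diffusivity vanishes, the solutions converge along subsequences, globally in time, to entropy solutions. Periodic waves lose their energy in a time that stays bounded in this limit.

## 1. Introduction

The Westervelt equation for the acoustic pressure is
$$c^{-2}u_{tt}-\Delta u-\beta\Delta u_t=\gamma(u^2)_{tt},\qquad c,\beta,\gamma>0 .$$
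It degenerates when $u$ reaches $1/(2\gamma c^2)$. In applications $\beta$ is very small and waves steepen into shock layers. The basic questions are which data avoid degeneracy, and what happens as $\beta\to0$.

### Previous results

Global solutions are known for fixed $\beta$ and data that are small in a Sobolev norm.

* Kaltenbacher and Lasiecka [KL] proved this in an $H^2$ setting.
* Meyer and Wilke [MW] assumed $(u,u_t)|_{t=0}$ small in $W^2_p\times W_p^{2-2/p}$. Simonett and Wilke [SW] did the same for the absorbing boundary conditions of [SK].
* The weakest hypothesis I know is due to Boudjeriou and Winkler [BW], who require smallness in $W^{1,r}\times W^{1,p}$.

For large data, Fritz [F] constructs weak solutions after cutting off the nonlinearity. The removal of the cutoff is conditional there.

Kaltenbacher and Nikolić [KN] justified the limit $\beta\to0$ locally in time, in the smooth regime; see also the survey [K]. For the related Navier–Stokes system, inviscid limits with shocks are known in the finite-energy class [CP] and for small BV data [CKV]. Those arguments work without uniform pointwise bounds. For the Westervelt equation a pointwise bound is needed just to keep the solution in existence.

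### New results

We consider plane waves, $x\in\mathbb R$. Replacing $u$ by $2\gamma c^2u(t,cx)$ gives
$$\big(u-\tfrac12u^2\big)_{tt}=u_{xx}+\beta u_{xxt},\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1.1}$$
Let $C_b^\infty$ denote the smooth functions that are bounded together with each derivative. We take $u_0,u_1\in C_b^\infty(\mathbb R)$ with $\sup u_0<1$. A *solution on $[0,T)$* belongs to $C_b^\infty([0,T']\times\mathbb R)$ and satisfies $\sup u<1$ there, for every $T'<T$. This includes periodic waves and, by even reflection, waves between sound-hard walls.

Define the particle velocity $w$, up to a constant, by
$$w_t=-u_x,\qquad w|_{t=0}=w_0,\qquad w_0'=\beta u_0''-(1-u_0)u_1 .$$
With $a=1-u$ and $m=a^2/2$, equation (1.1) is equivalent to
$$m_t=w_x+\beta a_{xx},\qquad w_t=a_x. \tag{1.2}$$
We may prescribe $(u_0,w_0)$ in place of $(u_0,u_1)$. The largest drop of the initial velocity is
$$\Lambda=\sup_{x\le x'}\big(w_0(x)-w_0(x')\big)=\sup_{x\le x'}\int_x^{x'}\big[(1-u_0)u_1-\beta u_0''\big].$$

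**Theorem 1 (global existence).** *Let $\beta>0$ and $\Lambda<\infty$. As long as it exists, the solution of (1.1) satisfies*
$$(1-u(t,x))^{3/2}\ \ge\ (1-\sup u_0)^{3/2}-\tfrac34\,\Lambda\,\operatorname{erf}\sqrt{t/\beta}. \tag{1.3}$$
*There is a unique global solution whenever*
$$\Lambda\le\tfrac43\,(1-\sup u_0)^{3/2}. \tag{1.4}$$

For example, the data $u_0=0$, $u_1=AN\cos Nx$ with $|A|\le 2/3$ give global solutions for every frequency $N$ and every $\beta$. If $u_1=0$, then every $u_0$ with $\sup u_0<1$ gives a global solution for all sufficiently small $\beta$.

**Theorem 2 (sharpness).** *Let $\beta>0$ and $u_0=0$.*

*(a) For every $\Lambda>4/3$ there is $0\le u_1\in C_c^\infty(\mathbb R)$ with $\int u_1=\Lambda$ whose solution degenerates in finite time.*

*(b) For every $u_1\in C_c^\infty(\mathbb R)$ with $\int u_1>\sqrt3$, the solution degenerates in finite time.*

For $M,\delta>0$, let $\mathcal A(M,\delta)$ be the set of pairs $(u_0,w_0)$ of $C_b^\infty$ functions with $\sup u_0<1$ and
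$$u_0\ge-M,\qquad \|w_0\|_\infty+\delta\le\tfrac23(1-\sup u_0)^{3/2}. \tag{1.5}$$
Such data satisfy (1.4). The energy density and its flux are
$$E=\tfrac13a^3+\tfrac12w^2,\qquad Q=-aw.$$

**Theorem 3 (global inviscid limit).** *Let $\beta_n\to0$ and $(u_0^n,w_0^n)\in\mathcal A(M,\delta)$. Along a subsequence, the solutions converge on $[0,\infty)\times\mathbb R$:*
$$u^n\to u\ \text{ in }L^p_{\rm loc}\ \ (p<4),\qquad w^n\to w\ \text{ in }L^p_{\rm loc}\ \ (p<8/3).$$
*The limit satisfies $\frac23(1-u)^{3/2}\ge|w|+\delta$ and is an entropy solution:*
$$m_t=w_x,\qquad w_t=a_x,\qquad E_t+Q_x\le0\qquad\text{in distributions}. \tag{1.6}$$
*If the data converge almost everywhere, then (1.6) holds in integral form up to $t=0$, with the limiting initial data.*

No uniform regularity of the data is assumed. By mollification, any measurable pair satisfying (1.5) can occur as the limiting data.

For $L$-periodic $(u_0,w_0)$, let $\langle\cdot\rangle$ denote the mean over a period. Put $\bar a=\langle a_0^2\rangle^{1/2}$ and $\bar w=\langle w_0\rangle$. The acoustic energy is
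$$\mathcal E(t)=\big\langle\tfrac16(2a+\bar a)(a-\bar a)^2+\tfrac12(w-\bar w)^2\big\rangle .$$

**Theorem 4 (anomalous dissipation).** *For all $M,\delta,\varepsilon>0$ there is $N$ such that, for every $\beta,L>0$ and all $L$-periodic data in $\mathcal A(M,\delta)$,*
$$\mathcal E(t)\le\varepsilon\qquad\text{for all }t\ge N(L+\beta).$$

For the linearized equation with $\beta\ll L$, the decay time is of order $L^2/\beta$. So the attenuation in Theorem 4 is a purely nonlinear effect.

### Method and credit

The new observation is Lemma 2.2. In a suitable velocity variable, the damping amounts to replacing $\partial_t$ by $\partial_t(1+\beta\partial_t)^{-1/2}$ in *both* inviscid equations. This operator preserves convex sets, so the invariant regions known for artificial viscosity [CCS] become available for the physical damping.

Related ideas are the positivity of such symbols in linear viscoelasticity [P], scalar conservation laws with nonlocal time derivatives [GL], and Dafermos's redistribution of damping [D2]. The convexity identity for nonlocal derivatives is classical; see [Z].

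Theorem 2 uses relative entropy [D1]. Theorem 3 uses compensated compactness [T, M, Di], with entropies supported in half-planes as in [Se, Sh] and explicit kernels in the spirit of [LPT]. Our invariant region is unbounded, so we prove the reduction of the Young measure in full. Theorem 4 uses the scaling argument of Chen and Frid [CF].

## 2. The maximum principle

Write $*$ for convolution over $(0,t)$, and set
$$k(t)=\frac{e^{-t/\beta}}{\sqrt{\pi\beta t}},\qquad \ell=k*k=\frac{e^{-t/\beta}}\beta,\qquad \theta=k*1=\operatorname{erf}\sqrt{t/\beta},\qquad j=-k'\ge \frac k\beta .$$
The Laplace transform of $k$ is $(1+\beta\mu)^{-1/2}$. In particular $\int_0^\infty k=1$.

**Lemma 2.1.** *Problem (1.1) has a unique solution on a maximal interval $[0,T)$. If $T<\infty$, the solution degenerates: $\sup_{[0,T)\times\mathbb R}u=1$.*

*Proof.* By (1.2), $z=w_x$ satisfies $\beta z_t+z=m_t$. Solving for $z$ shows that (1.1) is equivalent to the scalar equation
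$$m_t-\beta(a^{-1}m_x)_x=z:=\beta^{-1}(m-\ell*m)+e^{-t/\beta}\zeta,\qquad \zeta=w_0'-m_0/\beta. \tag{2.1}$$
In nondivergence form this is $a_t-\beta a^{-1}a_{xx}=a^{-1}z$, and $z$ contains no derivatives of $a$. Schauder estimates [LSU, Ch. IV] and the contraction principle give a unique local solution. Differentiating the equation gives smoothness.

Suppose $T<\infty$ and $\inf a>0$ on $[0,T)\times\mathbb R$. Since $z\le m/\beta+\|\zeta\|_\infty$, the parabolic comparison principle gives
$$m\le(\|m_0\|_\infty+\beta\|\zeta\|_\infty)e^{t/\beta}.$$
So (2.1) is uniformly parabolic with bounded right side. The De Giorgi–Nash estimate [LSU, Ch. III] bounds $m$, hence $a$ and $z$, in a parabolic Hölder norm on $[0,T)\times\mathbb R$. Schauder estimates then bound all derivatives, and the solution extends beyond $T$. ∎

Let $g\in W^{1,1}(0,T)\cap C^1((0,T])$, extended by $g(t)=g(0)$ for $t<0$. Define $Dg=k*g'$. Integration by parts gives
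$$Dg(t)=\int_0^\infty\big(g(t)-g(t-\sigma)\big)j(\sigma)\,d\sigma . \tag{2.2}$$
Equivalently,
$$Dg(t)+k(t)g(0)=k(t)g(t)+\int_0^t\big(g(t)-g(t-\sigma)\big)j(\sigma)\,d\sigma . \tag{2.3}$$

In the next two results we allow any constitutive law $a=f(m)$ in (1.2), with $f$ smooth on $(0,\infty)$ and $f'>0\ge f''$. We consider a smooth solution with $m\in C_b^\infty([0,T]\times\mathbb R)$ and $\inf m>0$. Put
$$\lambda=\sqrt{f'(m)},\qquad h=H(m),\quad\text{where }H'=\sqrt{f'} .$$
The function $H$ is concave. For the Westervelt equation, $f(m)=\sqrt{2m}$, $\lambda=a^{-1/2}$ and $h=\frac23a^{3/2}$.

**Lemma 2.2 (factorization).** *The function $y=k*(w+\beta a_x)$ vanishes at $t=0$ and satisfies*
$$Dm=y_x,\qquad Dy=a_x+\ell(t)\,w_0(x), \tag{2.4}$$
$$w=k*y+e^{-t/\beta}w_0. \tag{2.5}$$

*Proof.* Let $v=w+\beta a_x$. The first equation of (1.2) says $v_x=m_t$, so $y_x=k*m_t=Dm$. The second says $v=w+\beta w_t$, so
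$$k*y=\ell*v=w-e^{-t/\beta}w_0 .$$
This is (2.5). Since $y(0)=0$, differentiating in $t$ gives $Dy=w_t+\ell w_0$. Formula (2.2) applies to $y$ because $y_t=k\,v(0)+k*v_t$. ∎

**Proposition 2.3.** *Let $r=h+y$, $s=h-y$ and $h_*=\inf h(0,\cdot)$. For all $t\in(0,T]$ and $x_0\in\mathbb R$,*
$$r(t,x_0)\ge h_*+\theta(t)\inf_{x\ge x_0}w_0,\qquad s(t,x_0)\ge h_*-\theta(t)\sup_{x\le x_0}w_0 .$$

*Proof.* Concavity of $H$ gives
$$H(m(t))-H(m(t-\sigma))\ge H'(m(t))\big(m(t)-m(t-\sigma)\big).$$
By (2.2) and (2.4), $Dh\ge\lambda Dm=\lambda y_x$. Also $a_x=\lambda h_x$. Hence
$$Dr-\lambda r_x\ge \ell w_0,\qquad Ds+\lambda s_x\ge-\ell w_0 .$$

We may assume that $A=\inf_{x\ge x_0}w_0$ is finite. Put $g=r-h_*-A\theta$. Since $D\theta=\ell$, on the set $x\ge x_0$ we have
$$Dg-\lambda g_x\ge0,\qquad g(0,\cdot)\ge0 .$$
Moreover $|g|\le C(1+|x|)$, because $w_x$ and $w_t$ are bounded.

Choose $\mu>0$ with $\mu(1+\beta\mu)^{-1/2}>\sup\lambda$. Since $k$ is decreasing,
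$$D(e^{\mu t})+k(t)\ \ge\ \mu e^{\mu t}\int_0^\infty k(\sigma)e^{-\mu\sigma}d\sigma=\frac{\mu\,e^{\mu t}}{\sqrt{1+\beta\mu}} .$$
Therefore $G=g+\varepsilon e^{x+\mu t}$, with $\varepsilon>0$, satisfies
$$DG+k(t)G(0,x)-\lambda G_x>0. \tag{2.6}$$

Suppose $G$ is negative somewhere in $[0,T]\times[x_0,\infty)$. Since $G\to\infty$ as $x\to\infty$, it attains a negative minimum, at a point with $t>0$. There $G_x\ge0$, also when $x=x_0$. By (2.3), $DG+k(t)G(0,x)<0$ at that point. This contradicts (2.6).

Letting $\varepsilon\to0$ gives $g\ge0$. The bound for $s$ follows from the symmetry $(x,w)\mapsto(-x,-w)$. ∎

**Proof of Theorem 1.** Adding the two inequalities gives $2h\ge2h_*-\Lambda\theta$, which is (1.3). Under (1.4), the right side of (1.3) has a positive lower bound on every bounded time interval, because $\theta<1$. Lemma 2.1 now gives $T=\infty$. ∎

## 3. Proof of Theorem 2

Let $(\bar a,\bar w)$ be a Lipschitz solution of (1.2) with $\beta=0$ and $\bar a>0$. The relative energy is
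$$\begin{aligned}F&=\tfrac13(a^3-\bar a^3)-\bar a(m-\bar m)+\tfrac12(w-\bar w)^2\\&=\tfrac16(2a+\bar a)(a-\bar a)^2+\tfrac12(w-\bar w)^2 .\end{aligned}$$
Differentiating the first expression and using both systems gives
$$F_t-\big((a-\bar a)(w-\bar w)\big)_x=\beta(a-\bar a)a_{xx}-\tfrac12\bar a_t(a-\bar a)^2. \tag{3.1}$$
By Lemma 2.1, it suffices in both parts to show that the solution is not global.

### Part (a)

Put $V=\Lambda/2>2/3$. Multiplying $t$, $x$ and $\beta$ by the same factor preserves (1.1) and $\int u_1$. So it suffices to treat one value of $\beta$, which we will take small.

*An inviscid compression without shocks.* For $0\le t<1/2$ let
$$\rho(t)=\sqrt{1-2t},\qquad X(t)=V-\tfrac23+\tfrac23\rho(t)^{3/2}.$$
Then $X'=-\rho^{-1/2}$. Define $\bar a$ even in $x$ and $\bar w$ odd in $x$ by
$$(\bar a,\bar w)=\begin{cases}(\rho(t),-x),&0\le x\le X(t),\\ (\rho(\alpha),-X(\alpha)),&x=X(\alpha)+\rho(\alpha)^{-1/2}(t-\alpha),\ \ 0\le\alpha\le t,\\ (1,-V),&x\ge V+t.\end{cases}$$
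In the middle region $t-\alpha<\rho(\alpha)^2/2$, so
$$\partial_\alpha x=-2\rho(\alpha)^{-1/2}+\tfrac12\rho(\alpha)^{-5/2}(t-\alpha)\le-\tfrac74 .$$
Thus $(\bar a,\bar w)$ is well defined and Lipschitz on $[0,t_1]\times\mathbb R$ for every $t_1<1/2$.

It solves the inviscid system. This is immediate in the first and third regions. In the middle region $\bar h+\bar w$ is constant, and $\bar h-\bar w$ is constant on lines of speed $\bar a^{-1/2}$. These are the two characteristic equations.

*The viscous solution follows it.* Take $a_0=1$, and let $w_0$ be the mollification of $\bar w(0,\cdot)$ at scale $\beta$. Then $u_1=-w_0'$ is nonnegative, smooth and compactly supported, with integral $\Lambda$. Suppose the solution is global for every $\beta\le1$.

Fix $t_1<1/2$ and multiply (3.1) by $\omega=1/\cosh x$. Integration by parts and Young's inequality give
$$\beta\int\omega(a-\bar a)a_{xx}\le\frac\beta2\int\omega\big(\bar a_x^2+(a-\bar a)^2\big).$$
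On $[0,t_1]$ we have $(a-\bar a)^2+(w-\bar w)^2\le CF$. Hence $\frac d{dt}\int\omega F\le C\int\omega F+C\beta$, with $C$ independent of $\beta$. By Gronwall's inequality,
$$(a,w)(t_1)\to(\bar a,\bar w)(t_1)\quad\text{in }L^2_{\rm loc}\ \text{ as }\beta\to0. \tag{3.2}$$

*The compression cannot stop.* Fix $\chi\in C_c^\infty(\{|x|<V-\frac23\})$ such that $\varphi=\chi^4$ has integral $1$. Put
$$I=\int m\varphi>0,\qquad J=-\int w\varphi',\qquad P=\int a\varphi'' .$$
By (1.2), $I'=J+\beta P$ and $J'=P$. Since $|\varphi''|\le C\sqrt\varphi$, we have $|P|\le C_0\sqrt I$, where $C_0$ depends only on $\chi$.

Choose $\varepsilon\in(0,1/4)$ with $5C_0\varepsilon\le1/4$, and let $t_1=\frac12-\varepsilon$. By (3.2), $I(t_1)\to\varepsilon$ and $J(t_1)\to-1$. So there is $\beta\le\varepsilon$ with $I(t_1)<2\varepsilon$ and $J(t_1)<-3/4$. On $[t_1,t_1+4\varepsilon]$, as long as $I\le1$,
$$I'\le-\tfrac34+4\varepsilon C_0+\beta C_0\le-\tfrac12 .$$
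Thus $I$ decreases on this whole interval and $I(t_1+4\varepsilon)<0$, a contradiction. ∎

### Part (b)

Let $\int u_1=2V$, and normalize $w_0=\mp V$ near $\pm\infty$. Suppose the solution is global. Use (3.1) with $(\bar a,\bar w)=(1,-V)$. Then
$$(a-1)^2\le6F,\qquad |(a-1)(w+V)|\le\sqrt3\,F .$$
For $\varepsilon>0$, the weight $\omega=e^{\varepsilon x}/(1+e^{2\varepsilon(x-R)})$ satisfies $|\omega'|\le\varepsilon\omega$ and $|\omega''|\le\varepsilon^2\omega$. Since $(a-1)a_{xx}\le\frac12((a-1)^2)_{xx}$, we get
$$\frac d{dt}\int\omega F\le\varepsilon c_\varepsilon\int\omega F,\qquad c_\varepsilon=\sqrt3+3\beta\varepsilon .$$
Letting $R\to\infty$ gives $\int e^{\varepsilon(x-c_\varepsilon t)}F\,dx\le C_\varepsilon$ for all $t$. By Cauchy–Schwarz,
$$\int_{c_\varepsilon t}^\infty\big(|m-\tfrac12|+|a-1|+|w+V|\big)dx\le C_\varepsilon .$$
The same holds on $x<-c_\varepsilon t$, with $w-V$ in place of $w+V$.

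These bounds allow us to integrate the first equation of (1.2) against cutoffs tending to $1$. Since $m>0$, the result is
$$2Vt=\int_{\mathbb R}(\tfrac12-m)\,dx\le c_\varepsilon t+2C_\varepsilon .$$
Let $t\to\infty$ and then $\varepsilon\to0$. This gives $\int u_1\le\sqrt3$. ∎

## 4. Explicit entropies

We regard $r=H(m)+y$ and $s=H(m)-y$ as coordinates for the state $U=(m,y)$. The set
$$\Sigma=\{U:\ r\ge\delta,\ s\ge\delta\}$$
is closed, convex and unbounded. Put $\tau=r+s=\frac43a^{3/2}$. Then $\lambda=\lambda_0\tau^{-1/3}$ with $\lambda_0=(4/3)^{1/3}$, and
$$\partial_y=\partial_r-\partial_s,\qquad \partial_m=\lambda(\partial_r+\partial_s).$$

An *entropy pair* $(\eta,q)$ for the system $m_t=y_x$, $y_t=a_x$ is a solution of $q_y=-\eta_m$, $q_m=-\lambda^2\eta_y$. Equivalently,
$$q_r=-\lambda\eta_r,\qquad q_s=\lambda\eta_s. \tag{4.1}$$
For such a pair, $\eta_{mm}=\lambda^2\eta_{yy}$ and $\eta_{my}=-q_{yy}$. So the Hessian in the variables $(m,y)$ is
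$$\nabla^2\eta=A\,dr^2+B\,ds^2,\qquad A=\tfrac12\Big(\eta_{yy}-\frac{q_{yy}}\lambda\Big),\quad B=\tfrac12\Big(\eta_{yy}+\frac{q_{yy}}\lambda\Big). \tag{4.2}$$

**A convex entropy.** Differentiation shows that
$$\eta^*=-(rs)^{1/6},\qquad q^*=\frac{\lambda_0}6\int_0^{r/\tau}\big(z(1-z)\big)^{-5/6}dz$$
satisfy (4.1). We have $\eta^*_y=\frac16(r-s)(rs)^{-5/6}$ and $q^*_y=\frac16\lambda\tau(rs)^{-5/6}$. Hence (4.2) gives
$$A^*=\tfrac1{36}\,s^{1/6}r^{-5/6}\Big(\frac5r+\frac1s\Big),\qquad B^*=\tfrac1{36}\,r^{1/6}s^{-5/6}\Big(\frac1r+\frac5s\Big). \tag{4.3}$$
So $\eta^*$ is strictly convex on $\Sigma$.

**Entropies supported in half-planes.** For $\xi>0$ let
$$K^\pm_\xi=\mathbf 1_{\{\pm(\xi-r)>0\}}\,|\xi-r|^{-5/6}(\xi+s)^{-5/6}.$$
For $\phi\in C_c^\infty((0,\infty))$ define
$$\eta^\pm_\phi=\int(2\xi-r+s)K^\pm_\xi\,\phi(\xi)\,d\xi,\qquad q^\pm_\phi=-\lambda\tau\int K_\xi^\pm\,\phi(\xi)\,d\xi. \tag{4.4}$$

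**Lemma 4.1.** *The pairs (4.4) are smooth entropy pairs. Each of them, and also $(\eta^*,q^*)$, satisfies on $\Sigma$*
$$|\eta|+|\eta_y|\le C\tau^{1/3},\qquad |q|\le C,\qquad -C\nabla^2\eta^*\le\nabla^2\eta\le C\nabla^2\eta^*. \tag{4.5}$$
*The same is true of the mirrored pairs $(\eta(s,r),-q(s,r))$.*

*Proof.* The substitution $\xi=r\pm z$ shows that the functions (4.4) are smooth for $r,s>0$. Since $\partial_y\tau=0$, it also shows that $\partial_y$ acts on them by replacing $\phi$ with $\phi'$.

By homogeneity, $K=K^\pm_\xi$ satisfies, in distributions,
$$(\xi-r)K_r=\tfrac56K,\qquad(\xi+s)K_s=-\tfrac56K .$$
Put $\chi=(2\xi-r+s)K$ and $\psi=-\lambda\tau K$. Using $\frac{d}{d\tau}(\lambda\tau)=\frac23\lambda$, we find
$$\psi_r+\lambda\chi_r=\lambda\big[2(\xi-r)K_r-\tfrac53K\big]=0,\qquad \psi_s-\lambda\chi_s=-\lambda\big[2(\xi+s)K_s+\tfrac53K\big]=0 .$$
This proves (4.1).

On $\Sigma$ we have $rs\ge\delta\tau/2$. Also $\int K(|\phi|+|\phi'|)\,d\xi\le C(rs)^{-5/6}$, and $|2\xi-r+s|\le C\tau$ on the support of $\phi$. These facts and the formulas for $\eta^*,\eta_y^*,q^*$ give the first two bounds in (4.5).

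For the Hessian, (4.2) gives
$$A=\int(\xi+s)K\phi''\,d\xi,\qquad B=\int(\xi-r)K\phi''\,d\xi .$$
Let $\operatorname{supp}\phi\subset(0,R)$. If $r\le2R$, then by (4.3),
$$|A|\le Cs^{1/6}\le CA^*,\qquad |B|\le Cs^{-5/6}\le CB^*.$$
If $r>2R$, the $+$ pair vanishes. For the $-$ pair we integrate by parts once in $\xi$. On the support of $\phi$, $r-\xi$ is comparable to $r$ and $\xi+s$ is comparable to $s$. Hence
$$|A|\le Cs^{1/6}r^{-5/6}\Big(\frac1r+\frac1s\Big)\le CA^*,\qquad |B|\le Cr^{1/6}s^{-5/6}\Big(\frac1r+\frac1s\Big)\le CB^* .$$
The last assertion follows because $\eta^*$ is symmetric in $r$ and $s$. ∎

## 5. Proofs of Theorems 3 and 4

Take data in $\mathcal A(M,\delta)$ and $\beta=\beta_n\le1$. We usually omit the index $n$. By Theorem 1 the solution is global, and by Proposition 2.3,
$$U=(m,y)\in\Sigma\quad\text{everywhere}.$$
In particular $|y|\le\frac23a^{3/2}$. Below, $T<\infty$ and the bounded interval $\mathcal I$ are arbitrary, and constants do not depend on $n$.

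### Step 1. Energy and higher integrability

From (1.2),
$$E_t+Q_x=\beta(aa_x)_x-\beta a_x^2. \tag{5.1}$$
Multiply by $1/\cosh x$, write $aa_x=\frac12(a^2)_x$, and integrate by parts. Since $|Q|+a^2\le C(1+E)$, Gronwall's inequality gives
$$\sup_{t\le T}\int_{\mathcal I}(a^3+w^2)\,dx+\beta\int_0^T\!\!\int_{\mathcal I}a_x^2\le C. \tag{5.2}$$
In particular $\tau$ is bounded in $L^\infty(0,T;L^2(\mathcal I))$.

Now let $\omega\in C_c^\infty(\mathcal I)$ and $\Psi=\int_{-\infty}^x\omega w$. By (5.2), both $\Psi$ and $\Psi_t-\omega a=-\int_{-\infty}^x\omega'a$ are bounded. From (5.1),
$$\frac d{dt}\int\omega\Psi E=\int\omega\Psi_tE-\int(\omega^2w+\omega'\Psi)(aw+\beta aa_x)-\beta\int\omega\Psi a_x^2 .$$
Integrating in time and using (5.2), we obtain
$$\int_0^T\!\!\int\omega^2\Big(\frac{a^4}3-\frac{aw^2}2\Big)\le C+C\beta\int_0^T\!\!\int_{\mathcal I}(1+|w|)\,a\,|a_x|\le C. \tag{5.3}$$
The last inequality uses (5.2) and $\|a\|_{L^\infty(\mathcal I)}\le C(1+\|a_x\|_{L^2(\mathcal I)})$.

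Fix $x$ and take norms over $t\in(0,T)$. By (2.5) and $|y|\le\frac23a^{3/2}$,
$$\|w\|_{8/3}\le\tfrac23\|a\|_4^{3/2}+C .$$
Since $\frac12\cdot\frac49<\frac14$, Hölder's inequality gives
$$\tfrac12\int_0^Taw^2\,dt\le\tfrac12\|a\|_4\|w\|_{8/3}^2\le\tfrac14\|a\|_4^4+C .$$
Inserting this in (5.3) shows that
$$a\ \text{ is bounded in }L^4_{\rm loc}\quad\text{and}\quad w\ \text{ is bounded in }L^{8/3}_{\rm loc}\quad\text{on }[0,\infty)\times\mathbb R. \tag{5.4}$$

### Step 2. Entropy production

Extend $U$ by its initial value to $t<0$. Put $Sg(t)=\int_0^\infty k(\sigma)g(t-\sigma)\,d\sigma$, so that $D=\partial_tS$. Write
$$\eta(U'|U)=\eta(U')-\eta(U)-\nabla\eta(U)\cdot(U'-U).$$
By (2.2) and (2.4), every entropy pair satisfies
$$\partial_tS\eta(U)+\partial_xq(U)=-\mathcal R_\eta+\ell\,w_0\,\eta_y(U), \tag{5.5}$$
where
$$\mathcal R_\eta=\int_0^\infty\eta\big(U(t-\sigma)\,\big|\,U(t)\big)\,j(\sigma)\,d\sigma .$$

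Take $\eta=\eta^*$, so that $\mathcal R_{\eta^*}\ge0$. Multiply (5.5) by a nonnegative cutoff in $x$ and integrate. By (4.5), (5.2) and $\int_0^\infty\ell=1$, all the other terms are bounded. Hence
$$\int_0^T\!\!\int_{\mathcal I}\mathcal R_{\eta^*}\le C. \tag{5.6}$$

Now let $(\eta,q)$ be any pair from Lemma 4.1. Since $\Sigma$ is convex, (4.5) gives $|\mathcal R_\eta|\le C\mathcal R_{\eta^*}$. So the vector field $(S\eta(U),q(U))$ is bounded in $L^6_{\rm loc}$, and its space-time divergence is bounded in $L^1_{\rm loc}$. The divergence is therefore precompact in $W^{-1,p}_{\rm loc}$ for $1<p<2$ and bounded in $W^{-1,6}_{\rm loc}$. By interpolation it is precompact in $H^{-1}_{\rm loc}$.

### Step 3. The memory disappears

Let $g$ be continuous on $\Sigma$ with $|g|\le C\tau$. The sets $\Sigma\cap\{\tau\le R\}$ are compact and $\eta^*$ is strictly convex. So for every $\varepsilon>0$ there is $C_\varepsilon$ such that
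$$|g(U')-g(U)|\le\varepsilon\big(1+\tau(U)^2+\tau(U')^2\big)+C_\varepsilon\,\eta^*(U'|U)\qquad\text{for }U,U'\in\Sigma .$$
Since $k\le\beta j$, the bounds (5.2) and (5.6) give
$$\int_0^T\!\!\int_{\mathcal I}|Sg(U)-g(U)|\le C\varepsilon+CC_\varepsilon\beta .$$
Consequently
$$Sg(U)-g(U)\to0\quad\text{in }L^1_{\rm loc}. \tag{5.7}$$
Taking $g=y$ and using (2.5), we also get $w-y\to0$ in $L^1_{\rm loc}$.

### Step 4. The Young measure is a point mass

By (5.2), a subsequence of $U^n$ generates a Young measure $\nu_{t,x}$, consisting of probability measures on $\Sigma$. For continuous $g=O(\tau)$, the sequence $g(U^n)$ converges weakly to $\overline g=\int g\,d\nu_{t,x}$.

We use the div–curl lemma [M, T] in the following form. If two sequences of planar vector fields converge weakly in $L^2_{\rm loc}$ and their divergences are precompact in $H^{-1}_{\rm loc}$, then their determinant converges in distributions to the determinant of the limits.

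Apply it to the fields of Step 2. By (5.7) and the boundedness of the fluxes, we may drop $S$ in the limit. Thus any two pairs from Lemma 4.1 satisfy
$$\overline{\eta_1q_2-\eta_2q_1}=\overline{\eta_1}\,\overline{q_2}-\overline{\eta_2}\,\overline{q_1}\qquad\text{almost everywhere}. \tag{5.8}$$

For each open interval $J\Subset(0,\infty)$ with rational endpoints, fix a smooth $\phi_J\ge0$ that is positive exactly on $J$. Fix a point $(t,x)$ at which (5.8) holds for all the corresponding pairs and their mirror images. Write $\nu=\nu_{t,x}$.

Suppose $r$ is not $\nu$-almost surely constant. Then there are $0<r_1<r_2$ with $\nu\{r<r_1\}>0$ and $\nu\{r>r_2\}>0$. Choose rational intervals $J_1<J_2<J_3$ in $(r_1,r_2)$ with disjoint closures. For $i=1,2$, let $(\eta_i,q_i)$ be the $+$ pair of $\phi_{J_i}$. Let $(\eta_3,q_3)$ be the $-$ pair of $\phi_{J_3}$.

The first two pairs vanish for $r\ge\sup J_2$, and the third vanishes for $r\le\inf J_3$. So (5.8) gives
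$$\overline{\eta_i}\,\overline{q_3}=\overline{\eta_3}\,\overline{q_i}\qquad(i=1,2).$$
We have $q_3\le0$ everywhere and $q_3<0$ on $\{r>r_2\}$, so $\overline{q_3}\ne0$. Hence the vectors $(\overline{\eta_1},\overline{q_1})$ and $(\overline{\eta_2},\overline{q_2})$ are parallel. By (5.8) again,
$$\overline{\eta_1q_2-\eta_2q_1}=0 .$$
On the other hand, (4.4) gives
$$\eta_1q_2-\eta_2q_1=2\lambda\tau\iint(\zeta-\xi)\,K^+_\xi K^+_\zeta\,\phi_{J_1}(\xi)\,\phi_{J_2}(\zeta)\,d\xi\,d\zeta .$$
This function is nonnegative, and strictly positive on $\{r<r_1\}$. That is a contradiction.

So $r$ is $\nu$-almost surely constant. The mirrored pairs show the same for $s$. Thus $\nu$ is a point mass.

### Step 5. Conclusion of the proof of Theorem 3

By Step 4, $U^n$ converges locally in measure to a function $(m,w)$ with values in $\Sigma$. By Step 3, $w^n\to w$ locally in measure as well. Together with (5.4), this gives the stated convergence.

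In particular $m^n$, $E^n$ and $Q^n$ converge in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$. The right side of (5.1) is at most $\beta m_{xx}$. We can therefore pass to the limit in (1.2) and (5.1) to obtain (1.6). If the data converge almost everywhere, the same passage works for test functions that do not vanish at $t=0$. ∎

### Proof of Theorem 4

By uniqueness the solution is periodic, and by (1.2) the means $\langle m\rangle$ and $\langle w\rangle$ are conserved. Hence $\mathcal E=\langle E\rangle-E(\bar a,\bar w)$. By (5.1) this is nonincreasing.

Suppose the theorem fails. Then there are solutions with data in $\mathcal A(M,\delta)$ and times $t_n$ such that
$$\mathcal E_n(t_n)>\varepsilon,\qquad t_n/(L_n+\beta_n)\to\infty .$$
Divide $t$, $x$, $L_n$ and $\beta_n$ by $t_n$. This preserves (1.2), the class $\mathcal A(M,\delta)$ and the values of $\mathcal E_n$. So we may assume $t_n=1$, $L_n\to0$ and $\beta_n\to0$.

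Pass to a subsequence along which $(\bar a_n,\bar w_n)\to(\bar a,\bar w)$ and the conclusion of Theorem 3 holds. Since the periods tend to zero, $(m^n,w^n)$ converges in distributions to the constant $(\bar a^2/2,\bar w)$. By Theorem 3 the convergence is strong, and $E^n\to E(\bar a,\bar w)$ in $L^1((0,1)^2)$. Therefore
$$\varepsilon<\mathcal E_n(1)\le\int_0^1\mathcal E_n\,dt\le\frac1{1-L_n}\int_0^1\!\!\int_0^1E^n\,dx\,dt-E(\bar a_n,\bar w_n)\longrightarrow0,$$
a contradiction. ∎

## 6. Further consequences and limitations

**An absorbing boundary condition that prevents degeneracy.** In our normalization, the boundary condition studied in [SK, SW] is
$$\partial_\nu(u+\beta u_t)+u_t\sqrt{1-u}=0.$$
The factorization suggests using instead
$$\partial_\nu u+k*\big(u_t\sqrt{1-u}\,\big)=0. \tag{6.1}$$
The two conditions agree formally as $\beta\to0$. The linearization of (6.1) is exactly transparent for the linear damped equation, for every $\beta$.

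**Corollary 6.1.** *Let $u<1$ be a smooth solution of (1.1) on $[0,T]\times[0,L]$ satisfying (6.1) at both ends. Then (1.3) holds, with the suprema taken over $[0,L]$.*

*Proof.* Condition (6.1) reads $\partial_\nu a+Dh=0$. By (2.4), this gives $Dr=\ell w_0$ at $x=L$ and $Ds=-\ell w_0$ at $x=0$. If $Dg=0$, then $\ell*g'=0$, so $g$ is constant. Hence
$$r(t,L)=h(0,L)+\theta(t)w_0(L),\qquad s(t,0)=h(0,0)-\theta(t)w_0(0).$$
Repeat the proof of Proposition 2.3 on $[x_0,L]$. By the first identity, a negative minimum of $G$ cannot lie on $x=L$, and the rest of the argument is unchanged. The same applies to $s$ on $[0,x_0]$. ∎

**Compressible Navier–Stokes.** Consider the Lagrangian equations
$$m_t=v_x,\qquad v_t+p_x=(\mu v_x/m)_x,$$
with specific volume $m$, pressure $p=m^{-\kappa}$ where $\kappa>1$, and viscosity $\mu=\beta\kappa p$. They have the form (1.2) with $f=-p$ and $w=v+\beta p_x$. For smooth solutions as in Section 2, Proposition 2.3 bounds the density $\varrho=1/m$ by
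$$\varrho(t,x)^{\frac{\kappa-1}2}\le\sup\varrho_0^{\frac{\kappa-1}2}+\frac{\kappa-1}{4\sqrt\kappa}\,\operatorname{osc}\big(v_0+\beta\,\partial_xp_0\big).$$
The constants depend neither on time nor on the viscosity.

**What is not proved.** All results here are one-dimensional. In higher dimensions the linear wave propagator is unbounded on $L^\infty$ because of focusing, so an estimate like (1.3) should not be expected. Corollary 6.1 is an a priori estimate; I do not develop the existence theory for (6.1). The Dirichlet condition and the original condition of [SK, SW] are not covered, because reflection at such boundaries can reverse signs and Proposition 2.3 is one-sided. Uniqueness of the limit in Theorem 3 is not claimed.

## References

[BW] T. Boudjeriou, M. Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: a unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795.

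[CCS] K. Chueh, C. Conley, J. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, Indiana Univ. Math. J. 26 (1977).

[CF] G.-Q. Chen, H. Frid, Decay of entropy solutions of nonlinear conservation laws, Arch. Ration. Mech. Anal. 146 (1999).

[CKV] G. Chen, M.-J. Kang, A. Vasseur, From Navier–Stokes to BV solutions of the barotropic Euler equations, arXiv preprint (2024).

[CP] G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier–Stokes equations to the Euler equations for compressible fluid flow, Comm. Pure Appl. Math. 63 (2010).

[D1] C. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979).

[D2] C. Dafermos, Redistribution of damping in viscoelasticity, Comm. Partial Differential Equations 38 (2013).

[Di] R. DiPerna, Convergence of approximate solutions to conservation laws, Arch. Ration. Mech. Anal. 82 (1983).

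[F] M. Fritz, Rothe time discretization and weak solutions for a cutoff Westervelt system, arXiv:2608.05865.

[GL] G. Gripenberg, S.-O. Londen, Fractional derivatives and smoothing in nonlinear conservation laws, Differential Integral Equations 8 (1995).

[K] B. Kaltenbacher, Forward and inverse problems in nonlinear acoustics, arXiv:2502.08194.

[KL] B. Kaltenbacher, I. Lasiecka, Global existence and exponential decay rates for the Westervelt equation, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).

[KN] B. Kaltenbacher, V. Nikolić, Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics, SIAM J. Math. Anal. 54 (2022); arXiv:2011.07360.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994).

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.

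[M] F. Murat, Compacité par compensation, Ann. Scuola Norm. Sup. Pisa 5 (1978).

[MW] S. Meyer, M. Wilke, Optimal regularity and long-time behavior of solutions for the Westervelt equation, Appl. Math. Optim. 64 (2011).

[P] J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.

[Se] D. Serre, La compacité par compensation pour les systèmes hyperboliques non linéaires de deux équations à une dimension d'espace, J. Math. Pures Appl. 65 (1986).

[Sh] J. Shearer, Global existence and compactness in $L^p$ for the quasi-linear wave equation, Comm. Partial Differential Equations 19 (1994).

[SK] I. Shevchenko, B. Kaltenbacher, Absorbing boundary conditions for nonlinear acoustics: the Westervelt equation, J. Comput. Phys. 302 (2015).

[SW] G. Simonett, M. Wilke, Well-posedness and long-time behavior for the Westervelt equation with absorbing boundary conditions of order zero, J. Evol. Equ. 17 (2017); arXiv:1603.02097.

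[T] L. Tartar, Compensated compactness and applications to partial differential equations, Heriot-Watt Symposium IV, Pitman, 1979.

[Z] R. Zacher, Boundedness of weak solutions to evolutionary partial integro-differential equations with discontinuous coefficients, J. Math. Anal. Appl. 348 (2008).
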